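\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{example}[lem]{Example}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}{Remark}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\N{\mathbb N}
\def\Sp{\mathbb S}
\def\G{\mathcal G}
\DeclareMathOperator{\Int}{Int}

\title{On the Galois correspondence for coverings\\ branched over wild sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunswic's Galois correspondence presents every Fox covering of $Y$ branched over $S$ as an orbit space of the universal one, provided $Y\setminus S$ is semi-locally simply connected in $Y$. We determine what remains true without this hypothesis. In general, branched coverings are spaces of orbit closures, and we characterize those which are orbit spaces. Our main result is that, when $Y$ is a manifold of dimension at most three and $S$ is any closed totally disconnected set, the correspondence holds for every finitely generated subgroup. This fails when $S$ has dimension one, and it fails for Cantor sets in every dimension $n\geq 4$. In these dimensions we prescribe the Galois group and its inertia. In particular, a finitely generated group is the fundamental group of the complement of a Cantor set in $\Sp^n$, $n\geq4$, if and only if its first two homology groups vanish.
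\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y$ be the plane and let $S$ consist of the points $(1/k,0)$ and their limit. Following Fox, the universal covering of $Y\setminus S$ can be completed to a branched covering $\widetilde Y^S\to Y$, on which the free group $\Gamma=\pi_1(Y\setminus S)$ acts. The fiber above the origin is uncountable \cite{Br}, so the orbit space $\Gamma\backslash\widetilde Y^S$ is not $Y$. Nevertheless, if $H\subset\Gamma$ is finitely generated, then $H\backslash\widetilde Y^S$ is exactly the branched covering attached to $H$. The reason is that small discs about the origin define a decreasing sequence of free factors of $\Gamma$, whose trace on $H$ must stop decreasing. We ask how far this phenomenon extends.

The completion is due to Fox \cite{Fo}, and its theory was developed by Montesinos \cite{Mo}. Over a PL manifold, Aaltonen \cite{Aa} showed that a completed normal covering is an orbit map exactly when it is discrete, and characterized discreteness by a stabilization property. Brunswic \cite[\S2.4]{Br} proved a Galois correspondence over general spaces. In his \emph{general case}, one must divide the unbranched part by a subgroup and then complete again. In his \emph{good case}, every covering possibly branched over $S$ is an orbit space $H\backslash\widetilde Y^S$, and it is Galoisian if and only if $H$ is normal. The good case assumes that $Y\setminus S$ is semi-locally simply connected in $Y$. For second countable $Y$, he shows that this amounts to $\widetilde Y^S\to Y$ being Galoisian, and also to its fibers being discrete.

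We first remove the hypothesis. Theorem \ref{thm:general} says that the covering attached to $H$ is always the space of closures of $H$-orbits. When $|H|<2^{\aleph_0}$, it is the orbit space if and only if the inertia groups cut out stationary chains on $H$; the bound on $|H|$ is optimal. This step is elementary, and for $H=\Gamma$ countable the criterion is that of \cite{Aa,Br}.

Our main result, Theorem \ref{thm:low}, is that \emph{if $Y$ is a manifold of dimension two or three and $S$ is closed and totally disconnected, then $H\backslash\widetilde Y^S$ is the branched covering attached to $H$ for every finitely generated $H$.} No tameness is assumed, and $Y$ may also be the Freudenthal compactification of an open manifold. The theorem further shows that each fiber of $\widetilde Y^S\to Y$ is discrete or homeomorphic to $\N^\N$. It also shows that, for such sets in a $3$-manifold, the hypothesis of the good case holds only when there is no branching at all.

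Both restrictions on dimension are sharp (Corollary \ref{cor:sharp}). A spiral gives a counterexample with $\dim S=1$ in $\RR^3$. In dimension $n\geq4$, Theorem \ref{thm:high} says that \emph{every decreasing sequence $G_0\supset G_1\supset\cdots$ of non trivial finitely generated perfect groups with $H_2(G_0)=0$ is a sequence of inertia groups for a Cantor set $C\subset\Sp^n$ with $\pi_1(\Sp^n\setminus C)=G_0$.} Thus the correspondence can fail for a cyclic subgroup. On the other hand, the good case now occurs, and we find all its finitely generated Galois groups. We also obtain Cantor fibers in a universal branched covering; the example by which \cite{Br} answers Problem 10.7 of \cite{Mo} is not universal.

The three-dimensional argument uses Scott's coherence theorem \cite{Sc} and McCullough's relative cores \cite{Mc}. Its counting step is of Grushko--Kurosh type, and its use of subsurfaces is in the spirit of Jaco and Shalen \cite{JS}. In higher dimensions, the suspension argument of Lemma \ref{lem:cut} comes from the generalized Eilenberg--Borsuk theorem of Dranishnikov \cite{Dr}; see also \cite{DD}. Acyclic polyhedra were used to build wild Cantor sets by Daverman \cite{Da}, and our homological conditions are those of Kervaire for homology spheres \cite{Ke}. The repeated use of immersed discs recalls Casson's towers. What we add there is control of the whole fundamental group of the complement.

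\section{From inertia groups to the Galois correspondence}

Spaces are Hausdorff, first countable and locally path connected, except for orbit spaces and the auxiliary complexes of Section \ref{sec:high}. Manifolds are second countable, and have no boundary unless one is mentioned. We use the vocabulary of \cite{Br}.

\subsection{Preliminaries on completions}

Let $Y$ be connected. A closed subset $S$ is \emph{skeletal} if $U\setminus S$ is non empty and connected for every non empty connected open set $U$. Closed subsets of dimension at most $n-2$ of an $n$-manifold are skeletal \cite[Chapter IV]{HW}. Fix a skeletal $S$ and put $M=Y\setminus S$.

Let $q:X^\circ\to M$ be a connected covering. Its completion $p:X\to Y$ is described as follows. A point $x$ above $b\in Y$ is a choice, increasing with $U$, of a component $x_U$ of $q^{-1}(U\setminus S)$ for each connected open neighborhood $U$ of $b$. The sets
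$$[U,V]=\{x\in X : p(x)\in U,\ x_U=V\}$$
form a basis of the topology. Completion is an equivalence between connected coverings of $M$ and coverings of $Y$ possibly branched over $S$; see \cite{Fo} and \cite[\S2.2]{Br}. The completion of the universal covering, when the latter exists, is written $\widetilde Y^S$. A \emph{branching point} is a point of $Y$ with no evenly covered neighborhood.

The branched covering $p$ is \emph{quasi-Galoisian} if $q$ is normal, and \emph{Galoisian} if its automorphism group is transitive on every fiber. In the rest of this section $p$ is quasi-Galoisian, with group $\Gamma$.

\begin{defi}
A chain in $\Gamma$ is a sequence of subgroups $\Gamma_0\supset\Gamma_1\supset\cdots$. It is stationary on a subgroup $H$ if $H\cap\Gamma_k$ is eventually constant, and stationary if this holds for $H=\Gamma$. Its twists are the chains $(g_k\Gamma_kg_k^{-1})$ with $g_{k+1}\in g_k\Gamma_k$. Two chains are equivalent if every term of each contains a term of the other.
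\end{defi}

Being stationary on $H$ passes to subgroups of $H$ and to equivalent chains.

\begin{defi}[Inertia chain]
Let $x\in X$ and let $(U_k)$ be a decreasing basis of connected open neighborhoods of $p(x)$. The stabilizers $\Gamma_k$ of the components $x_{U_k}$ form the inertia chain of $x$. It is well defined up to equivalence.
\end{defi}

The group $\Gamma_k$ is trivial exactly when $U_k$ is evenly covered. So $p(x)$ is a branching point exactly when no $\Gamma_k$ is trivial.

\begin{lem}\label{lem:closure}
Let $H\subset\Gamma$ be a subgroup. The closure of $Hx$ consists of the points $y$ above $p(x)$ with $y_U\in Hx_U$ for all $U$. It is $H$-equivariantly homeomorphic to $\varprojlim H/(H\cap\Gamma_k)$. If $(\Gamma_k)$ is stationary on $H$, it is discrete and equal to $Hx$. Otherwise it has no isolated point and has cardinality at least $2^{\aleph_0}$.
\end{lem}
\begin{proof}
Fibers are closed, and a point $y$ of the fiber is adherent to $Hx$ if and only if every $[U,y_U]$ meets $Hx$. This is the first assertion. The second follows since $Hx_{U_k}\simeq H/H_k$, where $H_k=H\cap\Gamma_k$. A choice of coset representatives identifies the projective limit with the product of discrete spaces $H/H_0\times\prod_kH_k/H_{k+1}$, which gives the rest.
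\end{proof}

\begin{rem}\label{rem:types}
For $H=\Gamma$ we recover the description of the fiber as $\varprojlim\Gamma/\Gamma_k$ given in \cite{Br}. Suppose $\Gamma$ is countable and the chain is not stationary. The product above shows that the fiber is $\N^\N$ if infinitely many indices $[\Gamma_k:\Gamma_{k+1}]$ are infinite. Otherwise it is a Cantor set or the product of a Cantor set with $\N$.
\end{rem}

\subsection{Quotients of a quasi-Galoisian covering}

For a subgroup $H\subset\Gamma$, let $X_H\to Y$ be the completion of $H\backslash X^\circ\to M$. The components of $H\backslash X^\circ$ above $U\setminus S$ are the $H$-orbits of those of $X^\circ$. We thus have a map $\pi_H:X\to X_H$, $(x_U)\mapsto(Hx_U)$.

\begin{lem}\label{lem:open}
The map $\pi_H$ is continuous, open and onto. Its fiber through $x$ is $\overline{Hx}$.
\end{lem}
\begin{proof}
The preimage of $[U,HV]$ is $\bigcup_{h\in H}[U,hV]$, so $\pi_H$ is continuous. Its fibers are given by Lemma \ref{lem:closure}. It remains to see that $\pi_H$ maps $[U,V]$ onto $[U,HV]$.

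Let $z\in[U,HV]$, and let $U=U_0\supset U_1\supset\cdots$ be a basis of connected neighborhoods of its image in $Y$. Put $V_0=V$, and suppose $V_k$ has been chosen in the orbit $z_{U_k}$. A member of the orbit $z_{U_{k+1}}$ lies in $hV_k$ for some $h\in H$; let $V_{k+1}$ be its translate by $h^{-1}$. The decreasing sequence $(V_k)$ defines a preimage of $z$ in $[U,V]$.
\end{proof}

\begin{thm}[Galois correspondence, no local hypothesis]\label{thm:general}
Let $X\to Y$ be a quasi-Galoisian covering possibly branched over $S$, with group $\Gamma$, and let $H\subset\Gamma$ be a subgroup.
\begin{enumerate}[(a)]
\item The closures of the $H$-orbits partition $X$, and the quotient space is $X_H$. Every covering possibly branched over $S$ through which $X\to Y$ factors arises in this way, from a unique conjugacy class of subgroups.
\item The map $H\backslash X\to X_H$ is a homeomorphism if and only if $H\backslash X$ is $T_0$. This holds if all inertia chains are stationary on $H$, and conversely when $|H|<2^{\aleph_0}$.
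\item The covering $X_H\to Y$ is Galoisian if $H$ is normal and $(H\Gamma_k)$ is stationary for every inertia chain $(\Gamma_k)$, and conversely when $[\Gamma:H]<2^{\aleph_0}$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) follows from Lemma \ref{lem:open} and the usual Galois theory of $X^\circ\to M$. By the same lemma, $H\backslash X\to X_H$ is a homeomorphism if and only if all orbits are closed. If one is not closed, two distinct orbits have the same closure, so $H\backslash X$ is not $T_0$. The rest of (b) is Lemma \ref{lem:closure}.

If $X_H\to Y$ is Galoisian, then $H$ is normal, as one sees above $M$. If $H$ is normal, then $X_H$ is quasi-Galoisian with group $\Gamma/H$ and inertia chains $(H\Gamma_k/H)$. Applying (b) to $X_H$ and the whole group $\Gamma/H$ gives (c).
\end{proof}

\begin{rem}
In the good case of \cite{Br} the fibers of $\widetilde Y^S$ are discrete, so all inertia chains are stationary. Theorem \ref{thm:general} then reduces to the correspondence stated there.
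\end{rem}

\begin{example}
The cardinality bounds in Theorem \ref{thm:general} are optimal: a universal branched covering can be Galoisian and have a Cantor fiber.
\end{example}
\begin{proof}
Let $\Gamma$ be the abstract group of $2$-adic integers. Let $M$ be a simplicial mapping telescope of $K(\Gamma,1)\leftarrow K(2\Gamma,1)\leftarrow K(4\Gamma,1)\leftarrow\cdots$, with the metric topology. Add a point $b$ whose punctured neighborhoods have the tails of the telescope as a basis. Then $\{b\}$ is skeletal and the inertia chain above $b$ is $(2^k\Gamma)$. The group $\Gamma$ is transitive on $\varprojlim\Gamma/2^k\Gamma$.
\end{proof}

\section{Branched coverings in dimension at most three}

\subsection{Preliminaries on chains of vertex groups}

Actions on trees are without inversion; see \cite{Se} for Bass--Serre theory.

\begin{defi}
A group is rigid if it is finitely generated, non trivial, freely indecomposable and not infinite cyclic.
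\end{defi}

Equivalently, it is finitely generated, non trivial, and fixes a vertex of every tree on which it acts with trivial edge stabilizers. That vertex is then unique. The group of a closed orientable surface of positive genus is rigid. So is the fundamental group of a finite graph of rigid groups with non trivial edge groups, because adjacent vertex groups must fix the same vertex.

\begin{defi}
Let $\Gamma$ be a group. A subgroup is admissible if it is a vertex stabilizer for an action of $\Gamma$ on a tree with finite quotient graph and trivial or rigid edge stabilizers.

A decomposition of a subgroup $H\subset\Gamma$ is a splitting $H=A_1*\cdots*A_r*F_s$, where $F_s$ is free of rank $s$ and each factor $A_i$ is non trivial and contained in a rigid subgroup of $\Gamma$. Its weight is $r+2s$.
\end{defi}

The factors need not be finitely generated. By Grushko's theorem, every finitely generated subgroup has a decomposition.

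\begin{lem}\label{lem:weight}
Let $H=A_1*\cdots*A_r*F_s$ be a decomposition of weight $w$, and let $\Lambda$ be admissible. Then one of the following holds.
\begin{enumerate}[(i)]
\item $H\cap\Lambda$ has a decomposition of weight less than $w$.
\item $H\cap\Lambda$ has a decomposition of weight $w$ with factors $\Lambda\cap h_iA_ih_i^{-1}$, where $1\leq i\leq r$ and $h_i\in H$. Moreover, if $\Lambda$ contains every $h_iA_ih_i^{-1}$, then it contains $H$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: a tree with trivial edge stabilizers.}
Write $\Gamma$ as a finite graph of groups with trivial or rigid edge groups and with $\Lambda$ at a vertex $v_0$. Keep the graph and the edge groups, and replace each vertex group by a finitely generated subgroup $\Delta_v$ containing the incident edge groups. Reduced words remain reduced, so the new fundamental group $\Delta$ embeds in $\Gamma$ and $\Delta\cap\Lambda=\Delta_{v_0}$. Since $H$ lies in a finitely generated subgroup of $\Gamma$, we can arrange that $H\subset\Delta$.

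Blow up each vertex $v$ into a Grushko splitting of $\Delta_v$. This is possible because the incident edge groups, being trivial or rigid, are elliptic in it. In the resulting $\Delta$-tree, collapse all edges with non trivial stabilizer. We obtain a $\Delta$-tree $T$ with trivial edge stabilizers and trivial or rigid vertex stabilizers. The Grushko tree of $\Delta_{v_0}$ embeds in $T$ as a $\Delta_{v_0}$-invariant subtree $\tau$. If $g\in\Delta\setminus\Lambda$, then $g\tau$ and $\tau$ have no common edge.

Each $A_i$ fixes a vertex of $T$, since it lies in a rigid group, which we may also assume to be contained in $\Delta$. Hence there is an $H$-invariant subtree $T_H$ meeting $\tau$ such that $\G=H\backslash T_H$ is finite. This graph of groups gives a decomposition $H=B_1*\cdots*B_{r'}*F_{s'}$. If $\G$ has $e$ edges, $n_0$ trivial vertex groups and $n_1$ non trivial ones, its weight is
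\begin{equation}\label{eq:weight}
w(\G)=2b_1(\G)+n_1=2+2e-2n_0-n_1 .
\end{equation}

\emph{Step 2: $w(\G)\leq w$.}
A conjugate of $A_i$ in $H$ either lies in $B_j$ or meets it trivially. For given $i$, the first case occurs for exactly one $j$ and one double coset $B_jhA_i$. By the Kurosh theorem, $B_j$ is a free product of $r_j$ conjugates of the $A_i$ and a free group of some rank $s_j$, with $\sum r_j=r$. Killing the $A_i$ gives $s=s'+\sum s_j$. Thus
$$w-w(\G)=\sum_j(r_j+2s_j-1)\geq0 .$$
In case of equality, the $B_j$ are the $A_i$ up to order and conjugation in $H$.

\emph{Step 3: restriction to $\Lambda$.}
Let $H'=H\cap\Lambda$, $\tau'=\tau\cap T_H$ and $\G'=H'\backslash\tau'$. By Step 1, the map $\G'\to\G$ is injective on edges. So $\G'$ is finite and gives a decomposition of $H'$. Let $\G''$ be its image, endowed with the vertex groups of $\G$. The two expressions in \eqref{eq:weight} give
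$$w(\G')\leq w(\G'')\leq w(\G)\leq w .$$
If one of these inequalities is strict, (i) holds. Otherwise $\G'\to\G''$ is an isomorphism of graphs which preserves non triviality of vertex groups, and $\G''$ contains all cycles and all non trivial vertex groups of $\G$. With Step 2, this shows that the factors of $H'$ are as in (ii). If $\Lambda$ contains every $h_iA_ih_i^{-1}$, then $\G'\to\G''$ is an isomorphism of graphs of groups. Since $\G''$ carries the fundamental group of $\G$, we get $H'=H$.
\end{proof}

\begin{prop}\label{prop:algebra}
Let $(\Gamma_k)$ be a chain of admissible subgroups of $\Gamma$. If all its twists are stationary on every rigid subgroup, then it is stationary on every finitely generated subgroup.
\end{prop}
\begin{proof}
Let $H$ be finitely generated and put $H_k=H\cap\Gamma_k$. Lemma \ref{lem:weight}, applied repeatedly, gives decompositions of the $H_k$ of non increasing weight. From some index $m$ on, case (ii) occurs, so the factors satisfy
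$$A_{i,k+1}=\Gamma_{k+1}\cap h_{i,k}A_{i,k}h_{i,k}^{-1},\qquad h_{i,k}\in H_k .$$
Fix $i$. Put $g_k=1$ for $k\leq m$ and $g_{k+1}=g_kh_{i,k}^{-1}$ for $k\geq m$. This defines a twist, and by induction
$$g_kA_{i,k}g_k^{-1}=A_{i,m}\cap g_k\Gamma_kg_k^{-1}\qquad(k\geq m).$$
The right hand side is eventually constant, because $A_{i,m}$ lies in a rigid subgroup. Hence $A_{i,k+1}=h_{i,k}A_{i,k}h_{i,k}^{-1}$ for large $k$. There are finitely many $i$, so the last assertion of (ii) gives $H_{k+1}=H_k$ for large $k$.
\end{proof}

\subsection{Inertia at the ends of a 3-manifold}

In this subsection $M$ is a connected orientable PL $3$-manifold, with universal covering $\widetilde M$ and group $\Gamma$. Neighborhoods of an end are taken to be connected PL submanifolds, closed in $M$, with compact boundary. A \emph{lift} $x$ of an end is an increasing choice of a component $N(x)\subset\widetilde M$ above each neighborhood $N$. We write $\Gamma(N,x)$ for the stabilizer of $N(x)$. Along a basis of neighborhoods these groups form the inertia chain of $x$.

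\begin{defi}
A region is a connected $3$-dimensional PL submanifold of $M$, closed as a subset, whose boundary is compact and has all its components $\pi_1$-injective in $M$. Spheres and the empty boundary are allowed.
\end{defi}

Given finitely many regions with disjoint boundaries, the preimage of these boundaries in $\widetilde M$ is a union of planes and spheres, whose dual graph is a tree. The group $\Gamma$ acts on this tree with finite quotient, and the edge stabilizers are groups of closed orientable surfaces. In particular, the stabilizer of a lift of a region is admissible.

We use the loop theorem in the following form \cite[Chapter 6]{He}. If a closed two-sided surface $F$ in a $3$-manifold has a component which is not $\pi_1$-injective, then some embedded disc meets $F$ exactly along its own boundary, in an essential curve. Compression along that disc lowers the sum of the squares of the genera. So any sequence of compressions stops.

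\begin{lem}\label{lem:region}
Let $N$ be a neighborhood of an end $e$, contained in the interior of a region $R$. There is a region $R'\subset\Int R$ which is a neighborhood of $e$, such that $R'\setminus N$ is relatively compact and $\Gamma(R',x)\subset\Gamma(N,x)$ for all lifts $x$ of $e$.
\end{lem}
\begin{proof}
Compress $\partial N$ in $\Int R$ as long as possible. If the disc is outside $N$, add a $2$-handle to $N$. Each lift of the handle meets a single lift of $N$, so $\Gamma(N,x)$ is unchanged. If the disc is inside $N$, cut along it and keep the component containing $e$; then $\Gamma(N,x)$ can only decrease. The result is a region, since $R$ is $\pi_1$-injective in $M$.
\end{proof}

Inside any region containing $e$ we can therefore choose a decreasing basis $(N_k)$ of neighborhoods of $e$, and regions $R_k$, such that $N_{k+1}\cup R_{k+1}\subset\Int R_k$ and
$$\Gamma(N_{k+1},x)\subset\Gamma(R_k,x)\subset\Gamma(N_k,x)$$
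for all lifts $x$. We call $(R_k)$ a \emph{defining sequence}. The chain $(\Gamma(R_k,x))$ is equivalent to the inertia chain. Its twist by $(g_k)$ is $(\Gamma(R_k,y))$, where $y$ is the lift given by $N_k(y)=g_kN_k(x)$. The regions $R_k$ need not leave a given compact set, which is why Proposition \ref{prop:algebra} will be needed.

\begin{lem}\label{lem:compact}
Every rigid subgroup $P\subset\Gamma$ stabilizes a lift of a compact region.
\end{lem}
\begin{proof}
Finitely generated $3$-manifold groups are finitely presented \cite{Sc}. Mapping a finite presentation complex of $P$ to $M$, we see that the inclusion of $P$ factors through $\pi_1K$ for some compact connected $3$-dimensional submanifold $K$. Compress $\partial K$ as long as possible. Adding a $2$-handle preserves the factorization. Cutting along a disc splits $\pi_1K$ over the trivial group. As $P$ is rigid, the factorization persists, up to conjugation, for one of the pieces, which we keep.
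\end{proof}

Let $F$ be a closed orientable surface of positive genus. Call a subgroup of $\pi_1F$ \emph{geometric} if it is conjugate to the group of a compact connected $\pi_1$-injective subsurface. Strictly monotone sequences of geometric subgroups have bounded length. Indeed, infinite cyclic geometric subgroups are maximal cyclic, which settles the torus. If $F$ is hyperbolic, a non abelian geometric subgroup is the stabilizer of the interior of the convex hull of its limit set. This interior projects onto a component of the complement of a geodesic multicurve. On passing to a proper non abelian geometric subgroup, the largest number of disjoint simple closed geodesics in this component drops.

\begin{lem}\label{lem:product}
Let $V$ be a connected orientable $3$-manifold with a closed boundary component $F$ of positive genus, such that $\pi_1F\to\pi_1V$ is an isomorphism. Let $F'$ be another boundary component, assumed $\pi_1$-injective.
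\begin{enumerate}[(a)]
\item The subgroup $\pi_1F'$ of $\pi_1F$ is geometric.
\item If $F'$ is closed of positive genus, then all loops outside some compact subset of $V$ are null-homotopic in $V$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F''\subset F'$ be a compact connected $\pi_1$-injective subsurface. By the relative core theorem \cite{Mc}, there is a compact connected submanifold $K\subset V$ such that $\pi_1K\to\pi_1V$ is an isomorphism and $K\cap\partial V=F\cup F''$. Then $\pi_1F\to\pi_1K$ is an isomorphism. By Stallings' product theorem \cite[Theorem 10.2]{He}, $K$ becomes $F\times[0,1]$, with $F=F\times\{0\}$, once its boundary spheres are capped and any fake balls are replaced by balls.

So $F''$ lies in a sphere or in $F\times\{1\}$, and $\pi_1F''$ is geometric. Exhausting $F'$ by such subsurfaces and using the bound on monotone sequences, we get (a).

For (b), take $F''=F'$. The frontier of $K$ then consists of spheres. Since $K$ carries $\pi_1V$, van Kampen's theorem shows that the components of $V\setminus K$ are simply connected.
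\end{proof}

\begin{lem}\label{lem:rigid}
The inertia chain of a lift $x$ of an end is stationary on every rigid subgroup $P$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:compact}, $P$ stabilizes a lift $\widetilde K$ of a compact region $K$. The closures of the components of $M\setminus K$ are regions, so there is a defining sequence $(R_k)$ disjoint from $K$. Let $\widetilde F$ be the boundary component of $R_0(x)$ facing $\widetilde K$, and let $\Pi$ be its stabilizer. Then $P\cap\Gamma(R_0,x)\subset\Pi$. It suffices to show that $Q_k=\Pi\cap\Gamma(R_k,x)$ is eventually constant, and we may assume $\Pi\neq1$.

For $k\geq1$, let $\widetilde F_k$ be the boundary component of $R_k(x)$ facing $\widetilde F$. Its stabilizer in $\Pi$ is $Q_k$. In the tree dual to $\partial R_0\cup\partial R_k$, the edges $g\widetilde F_k$, $g\in\Pi$, lie on one side of $\widetilde F$ and at the same distance from it. Hence none separates another from $\widetilde F$. Together with $\widetilde F$, they thus bound a connected $\Pi$-invariant submanifold $E\subset\widetilde M$. It is simply connected, because $\widetilde M$ and the components of $\partial E$ are.

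Apply Lemma \ref{lem:product}(a) to $V=\Pi\backslash E$, with $F=\Pi\backslash\widetilde F$ and $F'=Q_k\backslash\widetilde F_k$. It shows that every $Q_k$ is geometric in $\Pi=\pi_1F$. So $(Q_k)$ is stationary.
\end{proof}

\begin{prop}\label{prop:ends}
The inertia chains of the lifts of ends of $M$ have the following properties.
\begin{enumerate}[(a)]
\item They are stationary on every finitely generated subgroup.
\item If all but finitely many indices $[\Gamma_k:\Gamma_{k+1}]$ of such a chain are finite, then it is stationary.
\item A given subgroup $G\neq1$ is the eventual value of an inertia chain for at most two ends.
\end{enumerate}
\end{prop}
\begin{proof}
In (a) and (b) we may use the equivalent chain $\Gamma_k=\Gamma(R_k,x)$ of a defining sequence. Then (a) follows from Lemma \ref{lem:rigid} and Proposition \ref{prop:algebra}.

For (b), suppose $\Gamma_k$ is a proper subgroup of finite index of some $\Gamma_m$. In the tree dual to $\partial R_k$, the $\Gamma_m$-orbit of the vertex $v=R_k(x)$ is finite and not a point. So $\Gamma_m$ fixes a vertex other than $v$, and $\Gamma_k$ fixes an edge at $v$. Hence $\Gamma_k$ is an edge stabilizer, and is finitely generated. Now apply (a) to $\Gamma_k$.

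For (c), suppose that $G$ is the eventual value for lifts $x_1,x_2,x_3$ of three distinct ends. Apply Lemma \ref{lem:region} to small neighborhoods of these ends in turn, each time in the complement of the regions already built. We get disjoint regions $R^1,R^2,R^3$ with $\Gamma(R^i,x_i)=G$. In the dual tree, the $R^i(x_i)$ are pairwise non adjacent vertices with stabilizer $G$. Two of them, say the first two, are leaves of the subtree spanned by the three. The edges $\widetilde F_1,\widetilde F_2$ of this subtree at these leaves are distinct and have stabilizer exactly $G$. As $G\neq1$, they are planes.

The part $E$ of $\widetilde M$ between these planes contains $R^3(x_3)$, and Lemma \ref{lem:product}(b) applies to $G\backslash E$. Choose a neighborhood $N\subset R^3$ of the third end which misses the image in $M$ of the compact set given there. Loops in the image of $N(x_3)$ are then null-homotopic in $G\backslash E$. But $N(x_3)$ is connected and $G$-invariant, so $G=1$, a contradiction.
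\end{proof}

\subsection{Finitely generated subgroups}

\begin{thm}[Galois correspondence, low dimensions]\label{thm:low}
Let $Y$ be connected, locally compact and second countable. Let $S\subset Y$ be skeletal and totally disconnected, with $Y\setminus S$ a manifold of dimension $2$ or $3$.
\begin{enumerate}[(a)]
\item For every finitely generated subgroup $H\subset\pi_1(Y\setminus S)$, the orbit space $H\backslash\widetilde Y^S$ is the branched covering attached to $H$. Thus every covering possibly branched over $S$, whose part above $Y\setminus S$ has finitely generated fundamental group, is an orbit space of $\widetilde Y^S$.
\item Each fiber of $\widetilde Y^S\to Y$ is discrete or homeomorphic to $\N^\N$.
\item If $Y$ is itself a $3$-manifold, at most countably many branching points have a discrete fiber, and $\widetilde Y^S\to Y$ is Galoisian if and only if it has no branching point.
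\end{enumerate}
\end{thm}
\begin{proof}
Since $S$ is locally compact and totally disconnected, each $b\in S$ has a basis of relatively compact connected open neighborhoods $U$ whose frontier misses $S$. The sets $U\setminus S$ are connected, so $b$ defines an end of $M=Y\setminus S$. Distinct points define distinct ends. The points of $\widetilde Y^S$ above $b$ are the lifts of this end, with the same inertia chains.

If $M$ is a surface, replace it by $M\times\Sp^1$; this replaces $\Gamma_k$ by $\Gamma_k\times\ZZ$. If it is not orientable, pass to the orientation covering; this intersects $\Gamma_k$ and $H$ with a subgroup of index two. Neither operation affects stationarity, finite generation or finiteness of indices. So (a) follows from Proposition \ref{prop:ends}(a) and Theorem \ref{thm:general}, and (b) from Proposition \ref{prop:ends}(b) and Remark \ref{rem:types}.

Suppose $Y$ is a $3$-manifold, and compute inertia chains in a countable basis of open balls. Only countably many subgroups occur, and they all preserve orientation. Above a branching point with discrete fiber, the chains are eventually equal to a non trivial one. By Proposition \ref{prop:ends}(c), there are at most countably many such points.

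The set of branching points is closed, and has no isolated point. Indeed, if $b$ were the only one in a ball $U$, the covering would be trivial above the simply connected set $U\setminus\{b\}$. It would then be trivial above $U\setminus S$, hence above $U$. So if there is a branching point, there are uncountably many, and some fiber is $\N^\N$. The countable group $\pi_1M$ is not transitive on it. If there is none, all inertia chains are eventually trivial and the covering is Galoisian.
\end{proof}

\begin{rem}
For a Cantor set in $\Sp^3$, the good case of \cite{Br} therefore occurs only when the complement is simply connected. Part (a) applies to all Cantor sets, Antoine's necklace included.
\end{rem}

\begin{example}\label{ex:spiral}
Part (a) fails for a closed one-dimensional subset of $\RR^3$.
\end{example}
\begin{proof}
Use cylindrical coordinates $(r,\theta,z)$. Let $S$ be the union of the vertical axis and, in the plane $z=0$, of the circle $r=1$ and the spiral $r=1+e^{-\theta}$, $\theta\in\RR$. The complement of $S$ in this plane consists of a punctured disc and a simply connected strip. By van Kampen's theorem, $\Gamma=\pi_1(\RR^3\setminus S)$ is free on two generators: a loop $t$ around the axis, and a loop $a$ going down through the strip and up through the disc.

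The boxes $|\theta|,|z|<2^{-k}$, $|r-1|<e^{-(2k+1)\pi}$ form a basis of neighborhoods of a point of the circle. The $k$-th box meets the disc in one component, and the strip in one component for each turn $j\geq k$. Sliding $a$ one turn along the strip conjugates it by $t$. With suitable choices of $t$ and $a$, an inertia chain is thus
$$\Gamma_k=\langle t^jat^{-j} : j\geq k\rangle .$$
It is strictly decreasing. By Theorem \ref{thm:general}, the orbit space of the finitely generated group $\Gamma$ is not $T_0$.
\end{proof}

\section{Coverings of higher spheres branched over Cantor sets}\label{sec:high}

Fix $n\geq4$ and a chain $G=G_0\supset G_1\supset\cdots$ of non trivial finitely generated perfect groups with $H_2(G;\ZZ)=0$. We build a Cantor set in $\Sp^n$ together with a map from its complement to an acyclic complex with group $G$. We work in the PL category, and refer to \cite{RS} for general position, regular neighborhoods and handles.

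\subsection{Preliminaries on acyclic complexes}

\begin{lem}\label{lem:acyclic}
There are acyclic simplicial complexes $L=L_0\supset L_1\supset\cdots$ with finitely generated fundamental groups, such that $\pi_1L=G$ and the components above the $L_k$ in the universal covering of $L$ form the projective system of $G$-sets $(G/G_k)$.
\end{lem}
\begin{proof}
Let $\Phi_k$ be the homotopy fiber of the plus construction $BG_k\to BG_k^+$. It is acyclic, and its fundamental group is the universal central extension of $G_k$ \cite[Chapter IV, \S1]{We}. In particular $\pi_1\Phi_0=G$. Lifts of a finite generating set of $G_k$ generate $\pi_1\Phi_k$ modulo its center. They therefore generate a subgroup containing all commutators, which is the whole perfect group $\pi_1\Phi_k$.

The composite $\Phi_{k+1}\to BG_k\to BG_k^+$ is null-homotopic, since its source is acyclic and its target is simply connected. So $\Phi_{k+1}\to BG_k$ lifts to a based map $\Phi_{k+1}\to\Phi_k$. Take simplicial models, and let $L_k$ be the mapping telescope of $\Phi_k\leftarrow\Phi_{k+1}\leftarrow\cdots$. It deformation retracts to $\Phi_k$. Along the ray of base points, the image of $\pi_1L_k$ in $G$ is $G_k$.
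\end{proof}

\subsection{Stages and their refinements}

\begin{defi}
A stage consists of a compact $n$-dimensional submanifold $W\subset\Sp^n$, whose components are called pieces, of a level $\ell(P)\in\N$ for each piece $P$, and of a PL map $f$ from $A=\overline{\Sp^n\setminus W}$ to $L$ with $f(\partial P)\subset L_{\ell(P)}$. Its total space is
$$Z=\mathrm{graph}(f)\cup\bigcup_P\left(P\times L_{\ell(P)}\right)\ \subset\ \Sp^n\times L .$$
The stage is faithful if the projection $Z\to L$ induces an isomorphism of fundamental groups. Another stage $(W^*,\ell^*,f^*)$ refines it if $W^*\subset W$ and $Z^*\subset Z$.
\end{defi}

The space $Z$ is connected. The stage whose only piece is $\Sp^n$, of level $0$, is faithful. We refine a stage by enlarging $A$ inside a piece $P$ of level $\ell$, extending $f$ with values in $L_\ell$. New pieces inherit the level unless stated otherwise. Adding a collar of $\partial P$ to $A$ preserves faithfulness, since $Z^*$ is then a deformation retract of $Z$.

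The other modifications take place in a ball $h\subset P$. Then $Z=Z^*\cup(h\times L_\ell)$, and the intersection of these two sets is the part $Z^*_h$ of $Z^*$ above $h$. By van Kampen's theorem, faithfulness is preserved provided that
\begin{equation}\label{eq:local}
Z^*_h\text{ is connected and }\pi_1Z^*_h\to\pi_1L_\ell\text{ is an isomorphism.}
\end{equation}

\begin{lem}\label{lem:handle}
Attach to $A$ a handle $h\subset P$ of index $i\leq n-2$, with any extension of $f$ to a map $h\to L_\ell$. This preserves faithfulness and does not disconnect $P$.
\end{lem}
\begin{proof}
The handle $D^i\times D^{n-i}$ meets the new piece along the connected set $D^i\times\Sp^{n-i-1}$. The space $Z^*_h$ is the union of $D^i\times\Sp^{n-i-1}\times L_\ell$ and of the graph of $f$ on $h$. Up to homotopy, it is $\Sp^{n-i-1}\times L_\ell$ with a cell attached along $\Sp^{n-i-1}\times\{\mathrm{pt}\}$. As $n-i\geq2$, condition \eqref{eq:local} holds.
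\end{proof}

For a handle of index $n-1$ one would get $\pi_1L_\ell*\pi_1L_\ell$ instead. The next lemma uses perfectness to identify the two factors.

\begin{lem}[Walls]\label{lem:wall}
In a piece $P$ of level $\ell$ of a faithful stage, consider one of the following situations.
\begin{enumerate}[(i)]
\item The ball $h$ is a handle of index $n-1$ attached to $A$, over which $f$ extends with values in $L_\ell$. Let $\Sigma_0$ be its core and put $\ell'=\ell$.
\item The ball $h$ lies in $\Int P$. Let $\Sigma_0$ be a concentric sphere in its interior and put $\ell'=\ell+1$.
\end{enumerate}
There is a hypersurface $\Sigma\subset h$, obtained by adding small tubes to $\Sigma_0$, such that adding a thin neighborhood of $\Sigma$ to $A$ gives a faithful refinement. In case (ii) the new piece enclosed by $\Sigma$ has level $\ell+1$.
\end{lem}
\begin{proof}
Let $g_1,\dots,g_m$ generate $\pi_1L_{\ell'}$. On each side of $\Sigma_0$, add $m$ small unknotted tubes, each bounding a $1$-handle. The resulting $\Sigma$ is the connected sum of $\Sigma_0$ and $2m$ copies of $\Sp^1\times\Sp^{n-2}$. It cuts $h$ into parts $h_-$ and $h_+$, where $h_-$ is the inner one in case (ii). Each part has gained $m$ handles of index one and lost the neighborhoods of $m$ arcs. Since $n\geq4$, we have $\pi_1\Sigma=F_-*F_+$ with $F_\pm$ free of rank $m$, and $\Sigma\subset h_\pm$ induces the projection onto $F_\pm=\pi_1h_\pm$.

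Extend $f$ to a map $\Sigma_0\to L_{\ell'}$ which is constant on a disc where the tubes are added. Define it on the new summands so that the bases of both $F_-$ and $F_+$ are sent to $g_1,\dots,g_m$. Extend it to the thin neighborhood by a retraction. Then $Z^*_h$ is connected, and its fundamental group is the pushout of
$$F_-\times\pi_1L_{\ell'}\ \longleftarrow\ F_-*F_+\ \longrightarrow\ F_+\times\pi_1L_\ell .$$

For $u\in F_-$ and $v\in F_+$, the commutator $[u,v]$ is sent to $(1,[f_*u,f_*v])$ on both sides. The commutators $[f_*u,f_*v]$ generate the perfect group $\pi_1L_{\ell'}$. So in the pushout, every element of $\pi_1L_{\ell'}$ equals its image in $\pi_1L_\ell$. The relation $(u,f_*u)=(1,f_*u)$ now kills $F_-$, and the corresponding relation for $v$ kills $F_+$. Thus $\pi_1L_\ell$ maps onto the pushout. The projection to $L_\ell$ gives a left inverse of this map, and \eqref{eq:local} follows.
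\end{proof}

\begin{lem}\label{lem:cut}
A faithful stage has faithful refinements with arbitrarily small pieces and inherited levels. Each old piece contains a new one.
\end{lem}
\begin{proof}
Let $K_-$ and $K_+$ be disjoint compact polyhedra in $\Sp^n$. It is enough to obtain that no piece meets both, since this can be repeated for all pairs of disjoint simplices of a fine triangulation.

Let $P$ be a piece of level $\ell$. Choose a continuous $\varphi:P\to[-1,1]$ equal to $\pm1$ on $K_\pm\cap P$. Map $\partial P$ to the suspension of $L_\ell$ by $(f,\varphi)$, and map $K_\pm\cap P$ to the corresponding poles. The suspension is simply connected and acyclic, hence contractible, so this map extends to $P$. Let $\psi:P\to[-1,1]$ be the height of the extension. On the open set $\{|\psi|<1\}$, its other coordinate is a map to $L_\ell$ which agrees with $f$ on $\partial P$.

A generic level set near height $0$ of a close PL approximation of $\psi$ is a properly embedded bicollared hypersurface $\Sigma'\subset\{|\psi|<1\}$. It separates $K_-\cap P$ from $K_+\cap P$. After PL approximation, $f$ extends over $\Sigma'$, and then over a regular neighborhood of $A\cup\Sigma'$, the new values being in $L_\ell$.

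This neighborhood is built from $A$ by adding a collar and then handles of indices $0,\dots,n-1$, in that order. Those of index $n-1$ are thin products on discs of $\Sigma'$, and miss $K_\pm$. Add the handles of index at most $n-2$ by Lemma \ref{lem:handle}. In place of each remaining handle, add a wall by Lemma \ref{lem:wall}(i). The new set $A$ contains $\Sigma'$ modified by tubes inside these handles, and this hypersurface still separates $K_-\cap P$ from $K_+\cap P$. None of these operations exhausts a piece.
\end{proof}

Call a stage \emph{saturated} if, for each piece $P$, the boundary $\partial P$ is non empty and connected and $\pi_1\partial P\to\pi_1P\times\pi_1L_{\ell(P)}$ is onto.

\begin{lem}\label{lem:kill}
Consider a faithful stage and a loop $\gamma$ in $A$ such that $f\circ\gamma$ is null-homotopic in $L$. Adding collars and handles of index at most two, one obtains a faithful saturated refinement such that $\gamma$ is null-homotopic in $A^*$.
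\end{lem}
\begin{proof}
As $2\leq n-2$, Lemma \ref{lem:handle} applies to all these handles. We first saturate the stage. Join the components of each $\partial P$ by $1$-handles. Then, for each $(u,g)$ in a finite generating set of $\pi_1P\times\pi_1L_{\ell(P)}$, add a $1$-handle along an arc representing $u$, on which $f$ runs through $g$. Removing arcs does not change $\pi_1P$, since $n\geq4$. So the resulting stage is saturated.

Now $A$ is connected. By van Kampen's theorem, $\pi_1Z$ is the quotient of $\pi_1A$ by the normal closure of the kernels of the maps $\pi_1\partial P\to\pi_1P\times\pi_1L_{\ell(P)}$. By faithfulness, $\gamma$ is a product of conjugates of finitely many elements of these kernels.

Represent these elements by disjoint embedded circles in the boundaries of the pieces. They bound proper singular discs in their pieces. In general position, the only intersections and self-intersections of these discs are finitely many interior double points. On each parametrizing disc, $f$ extends with values in the corresponding $L_{\ell(P)}$. Since this complex is connected, we can arrange, piece by piece, that all preimages of double points have the same image. Thus $f$ extends to the union of $A$ and the singular discs.

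Add a regular neighborhood of this union, which requires only a collar and handles of index at most two. This kills $\gamma$. Finally, saturate again.
\end{proof}

\subsection{The universal branched covering}

\begin{thm}[Prescribed Galois group and inertia]\label{thm:high}
Let $n\geq4$, and let $G=G_0\supset G_1\supset\cdots$ be non trivial finitely generated perfect groups with $H_2(G;\ZZ)=0$. There are a Cantor set $C\subset\Sp^n$, a point $b\in C$ and an isomorphism $\pi_1(\Sp^n\setminus C)\simeq G$ such that:
\begin{itemize}
\item the universal covering possibly branched over $C$ is branched exactly over $C$;
\item $(G_k)$ is the inertia chain of a point above $b$, so the fiber above $b$ is $\varprojlim G/G_k$;
\item all other fibers are discrete.
\end{itemize}
\end{thm}
\begin{proof}
We construct successive faithful refinements $(W_k,\ell_k,f_k)$, starting from $W_0=\Sp^n$ with level $0$. The $k$-th stage has exactly one piece $B_k$ of level $k$, and none of higher level. For $k\geq1$ it is obtained in four steps.
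\begin{enumerate}
\item Make all pieces of diameter less than $1/k$, by Lemma \ref{lem:cut}.
\item Apply Lemma \ref{lem:wall}(ii) in one piece of level $k-1$.
\item Add a collar to $A$, so that $W_k\subset\Int W_{k-1}$.
\item Apply Lemma \ref{lem:kill} to one loop.
\end{enumerate}
Each kernel of $\pi_1A_j\to\pi_1L$ is countable. By a diagonal enumeration, we choose the loops so that every element of every such kernel is treated at some later step. In particular, the new loops created by double points are treated in their turn.

Let $C=\bigcap W_k$ and $\{b\}=\bigcap B_k$. The set $C$ is compact and totally disconnected, hence skeletal. Its complement $M$ is the increasing union of the $\Int A_k$, and the $f_k$ define a map $f:M\to L$. The map $f_*:\pi_1M\to G$ is injective by the choice of the loops. It is onto because the stage $k=1$ is saturated and has a piece of level $0$. So the universal covering of $M$ is the pull-back of that of $L$.

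Let $P$ be a piece of level $\ell$ of $W_k$, $k\geq1$. The connected set $\Int P\setminus C$ is mapped by $f$ into $L_\ell$. By saturation, this map is onto on fundamental groups. Hence the components above $\Int P\setminus C$ correspond bijectively to those above $L_\ell$, that is, to $G/G_\ell$. These bijections are equivariant and compatible with inclusions.

The interiors of the pieces containing a point $c\in C$ form a basis of neighborhoods of $c$. For $c=b$ their levels are $0,1,2,\dots$, so $(G_k)$ is an inertia chain by Lemma \ref{lem:acyclic}. For $c\neq b$ the level stops changing as soon as $c\notin B_k$, so the fiber is a discrete set $G/G_\ell$. In both cases no inertia group is trivial, so $c$ is a branching point. An isolated point of $C$ would have trivial inertia, because punctured balls are simply connected. Thus $C$ is a Cantor set.
\end{proof}

\begin{cor}
Let $n\geq4$. For a non trivial finitely generated group $G$, the following are equivalent:
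\begin{enumerate}[(i)]
\item $H_1(G;\ZZ)=H_2(G;\ZZ)=0$;
\item $G$ is the group of a Galoisian universal covering of $\Sp^n$ branched over a Cantor set;
\item $G\simeq\pi_1(\Sp^n\setminus C)$ for some Cantor set $C$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{thm:high} for the constant chain gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. By Alexander duality, $H_i(\Sp^n\setminus C)\simeq\check H^{n-i-1}(C)=0$ for $i=1,2$. The homology of a connected space maps onto that of its fundamental group in these degrees, so (iii)$\Rightarrow$(i).
\end{proof}

\begin{example}\label{ex:cyclic}
For every $n\geq4$, some universal covering of $\Sp^n$ branched over a Cantor set has a Cantor fiber, and its orbit space under some infinite cyclic subgroup is not $T_0$.
\end{example}
\begin{proof}
Let $\Lambda\subset\ZZ^5$ be the lattice of vectors with zero sum, and put $E_k=2^k\Lambda\rtimes\mathfrak A_5$. Each root $e_i-e_j$ has the form $\sigma v-v$ with $\sigma\in\mathfrak A_5$ and $v\in\Lambda$. Hence the groups $E_k\simeq E_0$ are perfect. The finitely generated group $H_2(E_0;\ZZ)$ is finite, because the four-dimensional representation of $\mathfrak A_5$ has no non zero invariant alternating form.

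Let $G$ be the universal central extension of $E_0$, so that $H_1(G)=H_2(G)=0$. Let $G_k$ be the commutator subgroup of the preimage of $E_k$. It is perfect and maps onto $E_k$. So it has finite index in $G$, is finitely generated, and $G_{k+1}\neq G_k$. Theorem \ref{thm:high} gives a Cantor fiber above $b$.

Let $H$ be generated by a lift of a non zero vector of $\Lambda$. The groups $H\cap G_k$ have finite index in $H$ and trivial intersection, so they are not eventually constant. We conclude by Theorem \ref{thm:general}(b).
\end{proof}

With the chain $G\times G\supset G_1\times1\supset G_2\times1\supset\cdots$, the fiber is the product of a Cantor set with $\N$. Thus both types of fiber excluded by Theorem \ref{thm:low}(b) occur from dimension four on.

\begin{cor}\label{cor:sharp}
Let $n\geq2$ and $0\leq d\leq n-2$. The following are equivalent:
\begin{enumerate}[(i)]
\item for every connected $n$-manifold $Y$, every closed $S\subset Y$ of dimension at most $d$, and every finitely generated $H\subset\pi_1(Y\setminus S)$, the orbit space $H\backslash\widetilde Y^S$ is a branched covering of $Y$;
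\item $n\leq3$ and $d=0$.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:low}(a) with Examples \ref{ex:spiral} and \ref{ex:cyclic}.
\end{proof}

\end{document}
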